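\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\var}{\operatorname{Var}}

\title{The Darmois--Skitovich Theorem for Infinite Linear Forms\\
via the Distance Covariance Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If two finite linear forms in independent random variables are independent, then every variable occurring in both is Gaussian. Linnik posed the problem of extending this theorem of Darmois and Skitovich to infinite forms. The extensions of Mamai, Ramachandran, Zinger and Ibragimov all restrict the coefficients. We prove that on the real line no restriction is needed. In every dimension $d\ge2$ we show that the unrestricted statement is false, and that it becomes true under just one of the two conditions imposed by Ibragimov. One step in the real case and one bound in the counterexample use the product structure of the distance covariance kernel, which Wan and Davis also used to analyze time series residuals. As an application, we determine the lags at which their test detects a wrongly fitted autoregression, without moment assumptions.
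\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\{Z_j,\,j\ge1\}$ be independent real random variables, and consider two almost surely convergent linear forms
\begin{equation}\label{eq:forms}
L_1=\sum_{j=1}^\infty a_jZ_j,\qquad L_2=\sum_{j=1}^\infty b_jZ_j .
\end{equation}
For finite sums, \citet{darmois} and \citet{skitovich} proved that independence of $L_1$ and $L_2$ forces $Z_j$ to be Gaussian whenever $a_jb_j\ne0$. (Degenerate Gaussian laws count as Gaussian throughout.) For random vectors $Z_j\in\R^d$ and invertible matrices $A_j,B_j$, the corresponding forms are
\begin{equation}\label{eq:vforms}
L_1=\sum_{j=1}^\infty A_jZ_j,\qquad L_2=\sum_{j=1}^\infty B_jZ_j ,
\end{equation}
and the finite case is due to \citet{go}. Our aim is to decide whether these theorems hold for infinite sums.

Infinite sums arise naturally in time series. \citet{wd} assess a fitted model through the distance covariance between residuals $h$ steps apart, and they show by simulation that this exposes a causal fit to non-causal data. Under such a fit, two residuals are asymptotically infinite linear forms in the same innovations. The power of the test therefore depends on whether such forms can be independent.

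The extension to infinite forms was posed by Linnik; see \citet{feldman} for its history. After work of \citet{mamai}, \citet[Theorem 8.2.2]{rama} obtained the conclusion when both $\{a_j/b_j\}$ and $\{b_j/a_j\}$ are bounded. \citet{ib13} showed that one bounded sequence is enough. The vector case was treated by \citet{zinger} and strengthened by \citet{ib14}, whose theorem, as stated in \citet{feldman}, assumes both of the following.
\begin{enumerate}
\item[(R1)] At least one of the sequences $\{A_jB_j^{-1}\}$ and $\{B_jA_j^{-1}\}$ is bounded.
\item[(R2)] The sequence $\{\|A_jB_j^{-1}\|\,\|B_jA_j^{-1}\|\}$ is bounded.
\end{enumerate}
\citet{feldman} carries this theorem over to certain groups, retaining (R1) and (R2), and points out that all of these results restrict the coefficients.

We settle the unrestricted problem in every dimension. The answer is positive for $d=1$ and negative for $d\ge2$. We also prove that (R1) alone suffices for every $d$.

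Section~\ref{sec:dcov} recalls distance covariance and describes a related estimate of \citet{wd}. Section~\ref{sec:main} states the theorem on the real line, and Section~\ref{sec:vec} the results for vectors. Sections~\ref{sec:lin} and~\ref{sec:ar} give time series examples. The proofs are in the appendices.

\section{Distance covariance}\label{sec:dcov}

Write $\varphi$ for characteristic functions. For real random variables $X$ and $Y$, put
\begin{equation}\label{eq:kernel}
\begin{split}
C_{X,Y}(s,t)&=\varphi_{X,Y}(s,t)-\varphi_X(s)\varphi_Y(t)\\
&=\E\big[(e^{isX}-\varphi_X(s))(e^{itY}-\varphi_Y(t))\big].
\end{split}
\end{equation}
The \emph{distance covariance} is $T(X,Y;\mu)=\int|C_{X,Y}|^2\,d\mu$. We take $\mu$ finite, with a density that is positive near the origin. For a stationary series, the \emph{auto-distance covariance} is $T_h(X;\mu)=T(X_0,X_h;\mu)$. Its sample version $\hat T_h(X;\mu)$ is the same functional of the empirical law of $(X_j,X_{j+h})$, $1\le j\le n-h$.

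\citet{wd} show that replacing innovations by residuals changes the kernel by an additive correction. To control it (see their Proposition~A.2), they expand it into products with one factor for each argument, bound the factors separately by quantities of the form $1\wedge|s||x|$, and integrate against the weight measure. Such a product is small as soon as \emph{either} factor is small.

A similar bound suits the forms \eqref{eq:forms}, where $a_jZ_j$ and $b_jZ_j$ may have entirely different sizes. Near the origin, each summand makes an additive correction to $\log\{\varphi_{L_1,L_2}/(\varphi_{L_1}\varphi_{L_2})\}$. On the line, \eqref{eq:kernel} gives a bound on this correction that is uniform in $a_j/b_j$, and integrating the bound yields moments. In higher dimensions, the same product structure lets us cancel a correction at the price of new corrections, each with a very small factor. Iterating this gives the counterexample.

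Distance covariance goes back to \citet{feuer} and \citet{srb}. Product bounds for the kernel appear in the latter paper and in \citet{dmmw}. Symmetrizing, taking logarithms and gaining moments by Fatou's lemma are classical steps in characterization problems; see \citet{klr}.

\section{General result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $Z_1,Z_2,\ldots$ be independent real random variables, and let $a_j,b_j$ be any real numbers for which the series \eqref{eq:forms} converge almost surely. Put $J=\{j:a_jb_j\ne0\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L_1$ and $L_2$ are independent.
\item[(ii)] $C_{L_1,L_2}$ vanishes in a neighborhood of the origin.
\item[(iii)] $Z_j$ is Gaussian for every $j\in J$, and $\sum_{j\in J}a_jb_j\var(Z_j)=0$.
\end{enumerate}
In particular, each is equivalent to $T(L_1,L_2;\mu)=0$.
\end{theorem}

Appendix~\ref{app:main} contains the proof.

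\begin{remark}
We never estimate the tails of $L_1$ or $L_2$. We work with the balanced form
\[
S=\sum_j|a_jb_j|^{1/2}Z_j ,
\]
whose cumulant of order $4k$ is formally the mixed cumulant of $(L_1,L_2)$ of order $(2k,2k)$. After symmetrization this leads to $M(z)M(iz)=1$ for $M(z)=\E e^{zS}$. That is an equation of van Dantzig's type \citep{lukacs68}, and it has non-Gaussian solutions such as $\cosh z/\cos z$. We exclude them by using the mixed cumulants of unequal orders.
\end{remark}

For finitely many sources, the next statement underlies independent component analysis \citep{comon}.

\begin{corollary}\label{cor:pair}
If almost surely convergent linear forms in the same sequence of independent real random variables are pairwise independent, then they are mutually independent.
\end{corollary}

\section{Random vectors}\label{sec:vec}

We first remove (R2) from the theorem of \citet{ib14}.

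\begin{theorem}\label{thm:vec}
Let $Z_j\in\R^d$ be independent, let $A_j,B_j$ be invertible, and assume (R1). If the series \eqref{eq:vforms} converge almost surely and $L_1,L_2$ are independent, then every $Z_j$ is Gaussian.
\end{theorem}

In contrast to the real case, the remaining condition cannot be dropped.

\begin{theorem}\label{thm:counter}
For all integers $d\ge2$ and $m\ge1$ there are independent $\Z^d$-valued random vectors $Z_j$, none of them Gaussian, and invertible matrices $A_j,B_j$, such that
\[
\E\Big(\sum_j\big(|A_jZ_j|+|B_jZ_j|\big)\Big)^m<\infty
\]
and the forms \eqref{eq:vforms} are independent.
\end{theorem}

These theorems are proved in Appendices~\ref{app:vec} and~\ref{app:counter}.

\section{Example: Linear processes}\label{sec:lin}

Let $\{Z_t,\,t\in\Z\}$ be iid and non-Gaussian. Let $X_t=\sum_{j\in\Z}\psi_jZ_{t-j}$, where the sums over $j\ge0$ and $j<0$ converge almost surely. Suppose that an AR($p$) model is fitted to $X_1,\ldots,X_n$ by an estimator $\hat\phi$ that converges in probability to some $\phi^*\in\R^p$. The residuals are $\hat Z_t=X_t-\sum_{k=1}^p\hat\phi_kX_{t-k}$, with unobserved values set to zero. Their limiting version is
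\[
Y_t=X_t-\sum_{k=1}^p\phi^*_kX_{t-k}=:\sum_{j\in\Z}c_jZ_{t-j}.
\]

\begin{corollary}\label{cor:lin}
For each $h\ge1$, $\hat T_h(\hat Z;\mu)\to T_h(Y;\mu)$ in probability. The limit is positive if and only if $c_jc_{j+h}\ne0$ for some $j$.
\end{corollary}

Thus, as soon as two of the $c_j$ are nonzero, the statistic $n\hat T_h(\hat Z;\mu)$ of \citet{wd} grows linearly in $n$ at the lag separating them. Both corollaries are proved in Appendix~\ref{app:cor}. For identification from dependence at all lags jointly, see \citet{cheng} and \citet{velasco}. Corollary~\ref{cor:lin} concerns each lag separately and needs only convergence of the series.

\section{Example: Non-causal AR(2)}\label{sec:ar}

Unbounded ratios already occur in simple models. Let $0<r<1$, let $\omega/\pi$ be irrational, and suppose $\E\log^+|Z_0|<\infty$. The recursion
\[
X_t-2r\cos(\omega)X_{t+1}+r^2X_{t+2}=\sin(\omega)Z_t
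\]
has the stationary solution $X_t=\sum_{j\ge0}r^j\sin((j+1)\omega)Z_{t+j}$. Suppose that the limiting fit is causal, so that $\phi^*(z)=1-\sum_k\phi_k^*z^k$ has no zeros in the unit disc. Then, for some $\alpha$ and all $j\ge0$,
\[
c_{-j}=\Im\big\{r^je^{i(j+1)\omega}\phi^*(re^{i\omega})\big\}
=|\phi^*(re^{i\omega})|\,r^j\sin(j\omega+\alpha).
\]
At most one of these coefficients vanishes. For every $h\ge1$ the ratios
\[
c_{-j-h}/c_{-j}=r^h\{\cos(h\omega)+\sin(h\omega)\cot(j\omega+\alpha)\}
\]
are dense in $\R$, so the theorem of \citet{ib13} does not apply to $(Y_0,Y_h)$. Corollary~\ref{cor:lin} gives $T_h(Y;\mu)>0$ at every lag.

\section{Conclusion}

The Darmois--Skitovich theorem holds for arbitrary convergent linear forms on the real line. Its vector version holds when one sequence of matrix ratios is bounded, and fails in general in each dimension $d\ge2$. We have not decided whether (R2) alone suffices for $d\ge2$, or whether a counterexample exists with identically distributed vectors.

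\newpage
\appendix

Notation is local to each appendix. The letter $c$ stands for finite constants, and $\kappa_n(X)$ is the $n$th cumulant of $X$. To \emph{symmetrize} a sequence is to subtract an independent copy of it. Besides the inequalities of Rosenthal, Paley--Zygmund and Harnack, we use four classical facts; for the first three see \citet{lukacs70}.
\begin{enumerate}
\item[(F1)] (Cram\'er) If the sum of two independent random vectors is Gaussian, then both are Gaussian.
\item[(F2)] (Marcinkiewicz) A law whose characteristic function is the exponential of a polynomial is Gaussian.
\item[(F3)] If $X$ is symmetric and $R=\sup\{x:\E e^{xX}<\infty\}>0$, then $\E e^{zX}$ is analytic for $|\Re z|<R$. If $R<\infty$, then $z=R$ is a singular point.
\item[(F4)] (Carath\'eodory) If $f(z)=\sum_{k\ge1}f_kz^k$ is analytic on a neighborhood of the disc $|z|\le r$ and $\Re f\le A$ on that disc, then $|f_k|\le2Ar^{-k}$.
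\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
The argument relies on Propositions~\ref{prop:mom}, \ref{prop:exp} and~\ref{prop:entire} below.

Clearly (i) implies (ii). Suppose that the $Z_j$, $j\in J$, are Gaussian. Since $\varphi_{L_1}$ and $\varphi_{L_2}$ are nonzero near the origin, $\sum_{j\in J}(a_j^2+b_j^2)\var(Z_j)<\infty$. Multiplying characteristic functions gives
\[
\varphi_{L_1,L_2}(s,t)=\varphi_{L_1}(s)\varphi_{L_2}(t)\exp\Big(-st\sum_{j\in J}a_jb_j\var(Z_j)\Big).
\]
Hence (iii) implies (i), and it remains to deduce from (ii) that the $Z_j$, $j\in J$, are Gaussian.

Symmetrization preserves (ii), so by (F1) we may assume that the $Z_j$ are symmetric. Discard the indices with $a_j=b_j=0$, and rescale $Z_j$ so that $\max(|a_j|,|b_j|)=1$. The three-series theorem and dominated convergence give
\begin{equation}\label{eq:three}
\sum_j\E[1\wedge Z_j^2]<\infty,\qquad
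\epsilon_R:=\sup_j\E[1\wedge(|Z_j|/R)]\to0\quad(R\to\infty).
\end{equation}
In particular, $\sum_j\E[|Z_j|^k;|Z_j|\le R]<\infty$ for all $k\ge2$ and $R>0$.

Let $\varphi_j=\varphi_{Z_j}$. Since $1-\varphi_j(u)\le2\E[1\wedge u^2Z_j^2]$, there is $\delta\in(0,1/2)$ such that $\varphi_j\ge1/2$ on $[-2\delta,2\delta]$ for all $j$. On this interval $\psi_j=\log\varphi_j$ satisfies $|\psi_j|\le4\E[1\wedge Z_j^2]$. After decreasing $\delta$, (ii) becomes
\begin{equation}\label{eq:D}
\sum_jD_j(s,t)=0,\qquad D_j(s,t):=\psi_j(a_js+b_jt)-\psi_j(a_js)-\psi_j(b_jt),
\end{equation}
with absolute and uniform convergence for $|s|,|t|\le\delta$. As $D_j=0$ for $j\notin J$, all sums over $j$ are from now on restricted to $J$. Define
\[
w_j=a_j^2b_j^2,\qquad \lambda_j=a_j/b_j,\qquad Y_j=|a_jb_j|^{1/2}Z_j,
\]
and
\[
S=\sum_jY_j,\qquad S'=\sum_j|\lambda_j|^{1/4}Y_j=\sum_j|a_j|^{3/4}|b_j|^{1/4}Z_j .
\]
Both series converge almost surely, by symmetry and \eqref{eq:three}.

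By Propositions~\ref{prop:exp} and~\ref{prop:entire}, $M(z)=\E e^{zS}$ is entire and $M(z)M(iz)=1$. Thus $M=e^K$, where $K$ is entire, $K(0)=0$ and $K(iz)=-K(z)$. We have $\Re K(z)\le K(|\Re z|)$, and $K$ is nondecreasing on $[0,\infty)$. For $r>0$ the function
\[
\zeta\mapsto K(r/2)-\Re K(r\zeta)
\]
is therefore harmonic and nonnegative on the strip $|\Re\zeta|<1/2$. Harnack's inequality at the points $i$ and $0$ gives
\[
K(r/2)+K(r)\le c\,K(r/2),
\]
with $c$ independent of $r$. Hence $K(r)$ grows at most polynomially. Since $\Re K(z)\le K(|z|)$, (F4) shows that $K$ is a polynomial. By (F2) $S$ is Gaussian, and by (F1) so is every $Y_j$.
\end{proof}

\begin{proposition}\label{prop:mom}
For every integer $n\ge4$ we have $\sum_jw_j\E|Z_j|^n<\infty$. Moreover,
\begin{equation}\label{eq:cum}
\sum_ja_j^kb_j^l\,\kappa_{k+l}(Z_j)=0,\qquad k,l\ge2,
\end{equation}
and these series converge absolutely.
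\end{proposition}

We need an inequality that absorbs products of expectations.

\begin{lemma}\label{lem:prod}
Let $\xi\ge0$ be a random variable, $R>0$ and $r\ge2$. Let $f_1,\ldots,f_r$ be nonnegative nondecreasing functions with $f_k(x)\le f_k(R)x/R$ for $0\le x\le R$. Put $F=f_1\cdots f_r$. Then
\[
\prod_{k=1}^r\E f_k(\xi)\le r\,\E[F(\xi);\xi\le R]+r\,\E[1\wedge(\xi/R)]\,\E F(\xi).
\]
\end{lemma}

\begin{proof}
Take independent copies $\xi_1,\ldots,\xi_r$. If $\xi_k$ is the largest, then $\prod_lf_l(\xi_l)\le F(\xi_k)$. If also $\xi_k>R$, then $f_l(\xi_l)\le f_l(\xi_k)(1\wedge(\xi_l/R))$ for each $l$. Use this improvement for one fixed $l\ne k$, take expectations, and sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
We shall use the elementary bounds
\begin{equation}\label{eq:avg}
\tfrac17(1\wedge\tau^2x^2)\le\frac1\tau\int_0^\tau(1-\cos sx)\,ds\le2(1\wedge\tau^2x^2).
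\end{equation}

\medskip\noindent\textbf{Fourth moments.}
Fix $j$ and $|s|,|t|\le\delta$. Write $u=a_js$, $v=b_jt$ and
\[
\alpha_j=1-\varphi_j(u),\qquad\beta_j=1-\varphi_j(v),\qquad
\pi_j=\E[(1-\cos uZ_j)(1-\cos vZ_j)].
\]
Let $C_\pm=C_{Z_j,Z_j}(u,\pm v)$. Then $C_++C_-=2(\pi_j-\alpha_j\beta_j)$. By \eqref{eq:kernel} and the Cauchy--Schwarz inequality,
\[
C_\pm^2\le(1-\varphi_j(u)^2)(1-\varphi_j(v)^2)\le4\alpha_j\beta_j .
\]
Now $D_j(s,\pm t)=\log(1+x_\pm)$, where $x_\pm=C_\pm/(\varphi_j(u)\varphi_j(v))\ge-1/2$. Since $\log(1+x)\ge x-x^2$ for $x\ge-1/2$,
\[
D_j(s,t)+D_j(s,-t)\ge2\pi_j-136\,\alpha_j\beta_j .
\]
By \eqref{eq:D}, $\sum_j\pi_j\le68\sum_j\alpha_j\beta_j$.

Average this over $(s,t)\in[0,\tau]^2$, where $\tau<\delta\wedge R^{-1}$. Apply \eqref{eq:avg}, and then Lemma~\ref{lem:prod} to the functions $1\wedge(\tau a_jx)^2$ and $1\wedge(\tau b_jx)^2$. The sum
\[
I(\tau)=\sum_j\E\big[(1\wedge\tau^2a_j^2Z_j^2)(1\wedge\tau^2b_j^2Z_j^2)\big]
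\]
is finite by \eqref{eq:three}, and we obtain
\[
I(\tau)\le c\,\epsilon_RI(\tau)+c\,\tau^4\sum_j\E[Z_j^4;|Z_j|\le R]
\]
with an absolute constant $c$. Fix $R$ so that $c\epsilon_R\le1/2$. Then $I(\tau)=O(\tau^4)$ as $\tau\downarrow0$, and Fatou's lemma gives $\sum_jw_j\E Z_j^4<\infty$.

\medskip\noindent\textbf{Differentiation.}
Suppose that $\sum_jw_j\E|Z_j|^n<\infty$ for some $n\ge4$. By the chain rule,
\begin{equation}\label{eq:faa}
\psi_j^{(n)}=\frac{\varphi_j^{(n)}}{\varphi_j}
+\sum_{r=2}^n\ \sum_{n_1+\cdots+n_r=n}c_{n_1,\ldots,n_r}
\frac{\varphi_j^{(n_1)}\cdots\varphi_j^{(n_r)}}{\varphi_j^r},
\end{equation}
where all $n_k\ge1$ and the coefficients are universal. So $|\psi_j^{(n)}|\le c\,\E|Z_j|^n$ on $[-2\delta,2\delta]$. For $k,l\ge2$ with $k+l=n$ we have $|a_j^kb_j^l|\le w_j$, and the series $\sum_j\partial_s^k\partial_t^lD_j$ converges absolutely and uniformly. Its sum is continuous, and by \eqref{eq:D} it is zero as a distribution. Thus
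\begin{equation}\label{eq:diff}
\sum_ja_j^kb_j^l\,\psi_j^{(n)}(a_js+b_jt)=0,\qquad|s|,|t|<\delta .
\end{equation}
At $s=t=0$ this is \eqref{eq:cum}.

\medskip\noindent\textbf{Higher moments.}
Suppose in addition that $n$ is even. We prove the moment bound for $n+2$. Let $|u|\le\delta\wedge R^{-1}$, $\xi=|Z_j|$ and $\ell(x)=1\wedge|u|x$. For $0\le k\le n$,
\begin{align*}
|\varphi_j^{(k)}(u)-\varphi_j^{(k)}(0)|&\le2\E[\xi^k\ell(\xi)^2]&&\text{if $k$ is even},\\
\varphi_j^{(k)}(0)=0,\qquad|\varphi_j^{(k)}(u)|&\le\E[\xi^k\ell(\xi)]&&\text{if $k$ is odd}.
\end{align*}
Consider the increment of $\psi_j^{(n)}-\varphi_j^{(n)}$ between $0$ and $u$. By \eqref{eq:faa} it has three kinds of terms.
\begin{itemize}
\item The term $\varphi_j^{(n)}(1/\varphi_j-1)$ contributes at most $4\,\E\xi^n\,\E\ell(\xi)^2$.
\item A product with an odd $n_k$ has at least two odd indices. It vanishes at $0$, and at $u$ we apply the odd bound to two factors.
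\item For a product with all $n_k$ even, we telescope and apply the even bound to one factor at a time. The increment of $\varphi_j^{-r}$ is at most $c\,\E\ell(\xi)^2$.
\end{itemize}
The remaining factors are bounded by $|\varphi_j^{(k)}|\le\E\xi^k$ and $\varphi_j^{-r}\le2^r$. Every resulting bound is a constant times a product of at least two expectations $\E[\xi^k\ell(\xi)^e]$ with $k+e\ge1$, in which the exponents $k$ sum to $n$ and the exponents $e$ sum to $2$. Each $x^k\ell(x)^e$ is a monomial on $[0,R]$, so Lemma~\ref{lem:prod} applies. With $G_j(u)=\E[Z_j^n(1\wedge u^2Z_j^2)]$ it gives
\begin{align*}
\E[Z_j^n(1-\cos uZ_j)]\le{}&(-1)^{n/2}\big(\psi_j^{(n)}(0)-\psi_j^{(n)}(u)\big)\\
&+c\,\epsilon_RG_j(u)+c\,u^2\,\E[Z_j^{n+2};|Z_j|\le R],
\end{align*}
where $c$ depends only on $n$.

Put $u=a_js$, multiply by $a_j^{n-2}b_j^2\in(0,1]$, and sum over $j$. The terms containing $\psi_j^{(n)}$ sum to zero by \eqref{eq:diff}. Average over $s\in[0,\tau]$, $\tau<\delta\wedge R^{-1}$, using \eqref{eq:avg} and $G_j(a_js)\le G_j(a_j\tau)$. The finite sum $I_n(\tau)=\sum_ja_j^{n-2}b_j^2G_j(a_j\tau)$ then satisfies
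\[
I_n(\tau)\le c\,\epsilon_RI_n(\tau)+c\,\tau^2\sum_j\E[Z_j^{n+2};|Z_j|\le R].
\]
Taking $R$ large gives $I_n(\tau)=O(\tau^2)$, and Fatou's lemma gives $\sum_jw_ja_j^{n-2}\E Z_j^{n+2}<\infty$. The same holds with $a_j$ and $b_j$ exchanged, and $a_j^{n-2}+b_j^{n-2}\ge1$. This completes the induction over even $n$. Odd $n$ follow from $|x|^n\le x^{n-1}+x^{n+1}$.
\end{proof}

\begin{proposition}\label{prop:exp}
The moment generating functions of $S$ and $S'$ are finite near $0$. Near $0$, $M(z)=\E e^{zS}$ satisfies $M(z)M(iz)=1$.
\end{proposition}

\begin{proof}
The $j$th summands of $S$ and $S'$ are at most $w_j^{1/8}|Z_j|$ in modulus. By Proposition~\ref{prop:mom}, their absolute moments of each order $n\ge8$ are summable. The same follows for $2\le n<8$ from \eqref{eq:three} and $|y|^n\le(1\wedge y^2)+y^8$. By Rosenthal's inequality both series converge in every $L^n$, so cumulants may be summed termwise. By \eqref{eq:cum}, for $k\ge1$,
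\[
\kappa_{4k}(S)=\sum_ja_j^{2k}b_j^{2k}\kappa_{4k}(Z_j)=0,\qquad
\kappa_{8k}(S')=\sum_ja_j^{6k}b_j^{2k}\kappa_{8k}(Z_j)=0 .
\]

Let $X$ be a positive multiple of $S$ or of $S'$. Then $\kappa_n(X)=0$ whenever $8\mid n$. Put $\nu_k=k^2\E|X|^k/k!$. For $n\ge16$ and an integer $k=n-8+8\vartheta$ with $0\le\vartheta\le1$,
\[
((n-8)!)^{1-\vartheta}(n!)^{\vartheta}\le(n-8)!\,n^{8\vartheta}\le2^8k! .
\]
H\"older's inequality therefore yields
\begin{equation}\label{eq:interp}
\nu_k\le B\max(\nu_{n-8},\nu_n),\qquad n-8\le k\le n,\qquad B=2^{10}.
\end{equation}
If $8\mid n$, the expression of $\kappa_n(X)=0$ in terms of moments gives
\begin{equation}\label{eq:momcum}
\nu_n\le n^2\sum_{r=2}^n\ \sum_{k_1+\cdots+k_r=n}\ \prod_{l=1}^r\frac{\nu_{k_l}}{k_l^2},
\end{equation}
where all $k_l\ge1$. From $\sum_{k=1}^{n-1}k^{-2}(n-k)^{-2}\le8n^{-2}$ and induction on $r$,
\[
n^2\sum_{k_1+\cdots+k_r=n}\ \prod_lk_l^{-2}\le8^{r-1}.
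\]

Choose $\eta>0$ with $B\sum_{r\ge2}(8B\eta)^{r-1}<1$, and scale $X$ so that $\nu_1,\ldots,\nu_8\le\eta$. Suppose that $\nu_n>\eta$ for some multiple $n$ of $8$, and take the least such $n$. Then $n\ge16$. By \eqref{eq:interp}, $\nu_k\le B\eta$ for $k\le n-8$, and $\nu_k\le B\nu_n$ for all $k<n$. In each product in \eqref{eq:momcum}, at most one index exceeds $n-8$. Hence
\[
\nu_n\le B\nu_n\sum_{r\ge2}(8B\eta)^{r-1}<\nu_n,
\]
a contradiction. Thus $\nu_k\le B\eta$ for all $k$, and $\E e^{|X|}<\infty$.

Finally, the Taylor series of $\log M$ contains only the powers $z^{4k+2}$. So $\log M(z)+\log M(iz)=0$ near $0$.
\end{proof}

\begin{proposition}\label{prop:entire}
$M(x)<\infty$ for all real $x$.
\end{proposition}

\begin{proof}
Suppose that $R=\sup\{x:M(x)<\infty\}$ is finite. By Proposition~\ref{prop:exp}, $R>0$, and $M(z)M(iz)=1$ on the disc $|z|<R$. In particular $M$ has no zeros there.

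\medskip\noindent\textbf{Coefficient bounds.}
Let $M_j(z)=\E e^{zY_j}$. For real $x$ we have $M(x)=\prod_jM_j(x)$. One inequality is Fatou's lemma, and the other holds because a symmetric remainder has moment generating function at least $1$. The same applies to subseries and to $S'$. Each $M_j$ is a factor of $M$, so on $|z|<R$ we can write
\[
K_j(z)=\log M_j(z)=\sum_{k\ge1}\gamma_{jk}z^{2k},\qquad\gamma_{jk}=\frac{\kappa_{2k}(Y_j)}{(2k)!}.
\]
Since $\Re K_j(z)\le K_j(|z|)$, (F4) gives
\begin{equation}\label{eq:g1}
\sum_j|\gamma_{jk}|\le2r^{-2k}\log M(r),\qquad0<r<R.
\end{equation}
The same argument applies to $S'$ on a small disc where $\E e^{zS'}$ is analytic and has no zeros. It provides $r_0>0$ such that
\begin{equation}\label{eq:g2}
\E e^{r_0S'}<\infty,\qquad\sum_j|\lambda_j|^{k/2}|\gamma_{jk}|\le c\,r_0^{-2k},\quad k\ge1.
\end{equation}
Let $\sigma_j$ be the sign of $\lambda_j$. Then $a_j^{k+l}b_j^{k-l}\kappa_{2k}(Z_j)=\lambda_j^l\sigma_j^k\kappa_{2k}(Y_j)$. By \eqref{eq:cum}, every polynomial $P$ satisfies
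\begin{equation}\label{eq:P}
\sum_jP(\lambda_j)\,\sigma_j^k\,\gamma_{jk}=0,\qquad k\ge\deg P+2 .
\end{equation}

\medskip\noindent\textbf{The singularity at $R$.}
Let $J_\pm=\{j:\sigma_j=\pm1\}$, and let $M_\pm$ be the moment generating function of $\sum_{j\in J_\pm}Y_j$. As $M=M_+M_-$, one of the two factors is infinite on $(R,\infty)$. Changing the signs of all $b_j$ exchanges $J_+$ and $J_-$, so we may assume that it is $M_+$. By \eqref{eq:g1} and \eqref{eq:P} with $P=1$, there is a real $\beta$ with
\[
M_+(z)M_-(iz)=e^{\beta z^2},\qquad|z|<R .
\]
The function $M_-(iz)$ is analytic for $|\Im z|<R$. If it were nonzero at $z=R$, then $M_+$ would continue analytically to that point, contrary to (F3). So it vanishes there, and
\begin{equation}\label{eq:blow}
\sum_{j\in J_+}K_j(x)=\log M_+(x)\to\infty,\qquad x\uparrow R .
\end{equation}

\medskip\noindent\textbf{Removing the zeros.}
For $0\le x\le R$ we have $0\le1-M_j(ix)\le R^2\E Y_j^2/2$, and these bounds are summable. Hence $F=\{j\in J_-:M_j(iR)=0\}$ is finite. For $j\in J_-\setminus F$, the function $M_j(ix)$ is continuous and positive on $[0,R]$. The same summable bounds give
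\begin{equation}\label{eq:bdd}
\sup_{0\le x<R}\ \sum_{j\in J_-\setminus F}|K_j(ix)|<\infty .
\end{equation}
Let $N=|F|$ and $P(\lambda)=\prod_{j\in F}(1+\lambda/|\lambda_j|)$. Then $P(\lambda_j)=0$ for $j\in F$, and $P(\lambda_j)\ge1$ for $j\in J_+$. Choose $\Lambda\ge1$ with $\Lambda^{1/4}r_0\ge2R$, and define
\[
H(z)=\sum_{j\in J_+,\ |\lambda_j|\le\Lambda}P(\lambda_j)K_j(z)
+\sum_{j\in J_-,\ |\lambda_j|\le\Lambda}P(\lambda_j)K_j(iz).
\]
The weights are bounded, so by \eqref{eq:g1} $H$ is analytic for $|z|<R$ and can be expanded termwise. For $k\ge2N+2$, \eqref{eq:P} and \eqref{eq:g2} show that its coefficient of $z^{2k}$ has modulus
\[
\Big|\sum_{|\lambda_j|>\Lambda}P(\lambda_j)\sigma_j^k\gamma_{jk}\Big|
\le c\,\Lambda^{N-k/2}\sum_j|\lambda_j|^{k/2}|\gamma_{jk}|\le c\,(2R)^{-2k},
\]
with constants independent of $k$. Thus $H$ extends to $|z|<2R$ and is bounded on $[0,R)$.

By \eqref{eq:bdd}, the second sum in $H$ is bounded on $[0,R)$, and hence so is the first. Since $K_j(x)\ge0$ and $P(\lambda_j)\ge1$ on $J_+$, the sum $\sum_{j\in J_+,\,|\lambda_j|\le\Lambda}K_j(x)$ is bounded on $[0,R)$. For the remaining indices $x\le r_0|\lambda_j|^{1/4}$, and so
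\[
\sum_{|\lambda_j|>\Lambda}K_j(x)\le\log\E e^{r_0S'}<\infty .
\]
These two bounds contradict \eqref{eq:blow}.
\end{proof}

\section{Proof of Theorem~\ref{thm:vec}}\label{app:vec}

\begin{proof}
Put $U_j=A_jZ_j$, $V_j=B_jZ_j$ and $C_j=B_jA_j^{-1}$. After exchanging the forms if necessary and rescaling $L_2$, we have $\|C_j\|\le1$ in the Euclidean operator norm. By (F1) we may take the $Z_j$ symmetric. Let
\[
M(t)=\E e^{t^TL_2},\qquad\mathcal D=\{t\in\R^d:M(t)<\infty\}.
\]
The set $\mathcal D$ is convex and contains $0$.

For $t\in\mathcal D$ define $d\P_t=e^{t^TL_2}\,d\P/M(t)$. For every $n$, this density is a product of functions of $Z_1,\ldots,Z_n$ separately and a function of $(Z_j)_{j>n}$. So the $Z_j$ are independent under $\P_t$. The forms remain convergent and independent, and the law of $L_1$ does not change.

Symmetrize under $\P_t$ and apply Proposition~\ref{prop:fern} below, with a value of $r$ that does not depend on $t$. It follows that under $\P_t$ the vector $L_2$ has an exponential moment, and that its covariance matrix is bounded uniformly in $t$. Hence $\mathcal D$ is open and the Hessian of $\log M$ is bounded on it. By symmetry, $M(t)\le e^{c|t|^2}$ on $\mathcal D$. Fatou's lemma now shows that $\mathcal D$ is closed, so $\mathcal D=\R^d$.

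Consequently $M$ and $M_j(z)=\E e^{z^TV_j}$ are entire on $\mathbb C^d$, and $|M_j(z)|\le M(\Re z)\le e^{c|z|^2}$. For $s\in\R^d$, the expectation
\[
\E e^{is^TL_1+z^TL_2}=\varphi_{L_1}(s)M(z)
\]
has $M_j(z+iC_j^{-T}s)$ as a factor. If $M_j(z_0)=0$, then $M(z_0-iC_j^{-T}s)=0$ for all small real $s$. An entire function that vanishes on a nonempty open subset of $z_0+i\R^d$ is identically zero, whereas $M(0)=1$. So $M_j$ has no zeros. Applying (F4) on complex lines shows that $\log M_j$ is a polynomial of degree at most two. Thus $V_j$ is Gaussian, and so is $Z_j$.
\end{proof}

The last step of the next proof is the doubling argument of \citet{fernique}.

\begin{proposition}\label{prop:fern}
Let $U_j$ be independent symmetric random vectors and let $\|C_j\|\le1$. Suppose that $L_1=\sum_jU_j$ and $L_2=\sum_jC_jU_j$ converge almost surely and are independent. If $r>0$ and $\P(|L_1|>r)\le10^{-3}$, then
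\[
\P(|L_2|>80r\,2^k)\le4^{-2^k},\qquad k\ge0 .
\]
\end{proposition}

\begin{proof}
Let primes denote an independent copy. Put $\Delta_j=U_j-U_j'$ and $\Sigma=L_2+L_2'$, and let $\varepsilon_j$ be independent fair signs, independent of everything else. Exchanging $U_j$ and $U_j'$ for any set of indices preserves the joint law and leaves $\Sigma$ unchanged. So $(\Sigma,(\Delta_j))$ and $(\Sigma,(\varepsilon_j\Delta_j))$ have the same law. In particular $\sum_j\varepsilon_j\Delta_j$ converges, and $Q^2=\sum_j|\Delta_j|^2$ is finite almost surely.

With respect to the signs, $|\sum_j\varepsilon_j\Delta_j|$ has second moment $Q^2$ and fourth moment at most $3Q^4$. By the Paley--Zygmund inequality, it is at least $Q/2$ with probability at least $3/16$. Let $E$ be an event determined by $\Sigma$. Since $L_1-L_1'$ is independent of $\Sigma$,
\[
\P(Q>4r,\,E)\le\tfrac{16}3\,\P(|L_1-L_1'|>2r)\,\P(E)\le0.011\,\P(E).
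\]
On $\{Q\le4r\}$, Chebyshev's inequality bounds the conditional probability of $|\sum_j\varepsilon_jC_j\Delta_j|>40r$ by $0.01$. Therefore
\begin{equation}\label{eq:cond}
\P(|L_2-L_2'|>40r,\,E)\le\P(E)/32 .
\end{equation}

Let $p(x)=\P(|L_2|>x)$. By symmetry, $p(x)\le2\P(|L_2\pm L_2'|>x)$. Taking $E$ to be the whole space gives $4p(40r)\le1/4$. Next take $E=\{|\Sigma|>2x+40r\}$. On $E\cap\{|L_2-L_2'|\le40r\}$ both $|L_2|$ and $|L_2'|$ exceed $x$. By \eqref{eq:cond}, $\P(E)\le2p(x)^2$, and so
\[
4p(2x+40r)\le(4p(x))^2 .
\]
Iterating along $x_k=40r(2^{k+1}-1)$ gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

It is enough to treat $d=2$. For larger $d$, append zero coordinates to the vectors and identity blocks to the matrices.

For $w=(u,v)\in\R^2\times\R^2$ and $s,t\in\R^2$, write
\[
\rho(w)=|u|\wedge|v|,\qquad e_w=e^{is^Tu+it^Tv},\qquad
\Delta_w=(e^{is^Tu}-1)(e^{it^Tv}-1).
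\]
Bounding the two factors separately gives
\begin{equation}\label{eq:Delta}
|\Delta_w|\le2(|s|+|t|)\,\rho(w).
\end{equation}
Suppose that a random vector $W\in\R^2\times\R^2$ has $\varphi_W=\exp\sum_kq_k(e_{w_k}-1)$, with real $q_k$ and $\sum_k|q_k|<\infty$. Such laws are quasi-infinitely divisible; compare \citet{lps}. Then
\begin{equation}\label{eq:inter}
\varphi_W(s,t)=\varphi_W(s,0)\,\varphi_W(0,t)\,e^{D_W(s,t)},\qquad D_W=\sum_kq_k\Delta_{w_k}.
\end{equation}
We construct independent vectors whose corrections $D_W$ sum to zero.

Call a pair $(q,w)$ with $q\in\R$ an \emph{atom} of mass $q$, and define its \emph{size} by
\[
\sigma(q,w)=(1+|w|)^m\sqrt{|q|\,\rho(w)} .
\]
Fix $\theta\in(0,1/4)$ so small that
\begin{equation}\label{eq:theta}
\sum_{k\ge2}(3k)^mk^{3/2}(4\theta)^{(k-1)/2}\le\tfrac14 .
\end{equation}
An atom is \emph{admissible} if $|q|\le\theta$ and $0<\sigma(q,w)\le\theta$. Families of atoms may contain repetitions.

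\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose an admissible atom $(q_0,w_*)$, and let $\mathcal A_0=\{(q_0,w_*),(-q_0,w_*)\}$. Given $\mathcal A_n$, apply Proposition~\ref{prop:gadget} below to each $\alpha\in\mathcal A_n$. This gives a vector $W_\alpha=(A_\alpha Z_\alpha,B_\alpha Z_\alpha)$ and a family $\mathcal C_\alpha$. Let $\mathcal A_{n+1}$ be the disjoint union of these families. Enumerate the atoms of all generations by $j=1,2,\ldots$, and take the corresponding $Z_j$ independent.

By (b), the total size of $\mathcal A_n$ is at most $2\theta\,2^{-n}$. By (c), $\sum_j(\E|W_j|+\E|W_j|^m)<\infty$. Rosenthal's inequality for nonnegative summands gives $\E(\sum_j|W_j|)^m<\infty$.

Fix $s,t$ and put $\Phi_n=\sum_{(q,w)\in\mathcal A_n}q\Delta_w$. By \eqref{eq:Delta}, an admissible atom satisfies $|q\Delta_w|\le2(|s|+|t|)\sigma(q,w)$. Hence $\Phi_n\to0$, and by (a) and (b) the series $\sum_jD_{W_j}$ converges absolutely. Also by (a),
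\[
\sum_{\alpha\in\mathcal A_n}D_{W_\alpha}=\Phi_{n+1}-\Phi_n .
\]
Since $\Phi_0=0$, we get $\sum_jD_{W_j}=0$. Multiplying the identities \eqref{eq:inter} over $j$ gives $\varphi_{L_1,L_2}(s,t)=\varphi_{L_1}(s)\varphi_{L_2}(t)$ for all $s,t$. Each $Z_j$ is discrete and nonconstant, so it is not Gaussian.
\end{proof}

\begin{proposition}\label{prop:gadget}
Let $(q,w)$ be an admissible atom of size $\sigma$. There are a nonconstant random vector $Z\in\Z\times\{0,1\}$, invertible $2\times2$ matrices $A,B$, and a countably infinite family $\mathcal C$ of admissible atoms such that $W=(AZ,BZ)$ satisfies \eqref{eq:inter} and
\begin{enumerate}
\item[(a)] $q\Delta_w+D_W=\sum_{(q',w')\in\mathcal C}q'\Delta_{w'}$;
\item[(b)] the total size of $\mathcal C$ is at most $\sigma/2$;
\item[(c)] $\E|W|+\E|W|^m\le c\,\sigma$, where $c$ depends only on $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
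Write $w=(u,v)$. The two components play symmetric roles, so assume $\rho:=\rho(w)=|v|$. Note that $q\ne0$ and $\rho>0$.

\medskip\noindent\textbf{The law of $Z$.}
Put
\[
p=\sqrt{|q|\rho}\le\theta,\qquad\eta=\frac p{|q|},\qquad r=\frac1{1+\eta},\qquad
g_k=\frac{1-r}{1+r}\,r^{|k|},\quad k\in\Z .
\]
Then $(g_k)$ is the law of the difference of two independent geometric variables on $\{0,1,\ldots\}$ with mean $1/\eta$. Moreover $|q|\,|g_k-g_{k-1}|\le|q|\eta g_k=pg_k$. So the formulas
\[
\P(N=k,\,I=0)=\frac{g_k}{1+p},\qquad
\P(N=k,\,I=1)=\frac{pg_k+q(g_k-g_{k-1})}{1+p}
\]
define a probability law for $Z=(N,I)^T$. For complex $y,z$ of modulus one,
\begin{equation}\label{eq:pgf}
\begin{split}
\E[z^Ny^I]&=\frac{(1-r)^2}{(1-rz)(1-r/z)}\cdot\frac{1+y(p+q-qz)}{1+p}\\
&=\exp\Big\{\sum_{k\ne0}\frac{r^{|k|}}{|k|}(z^k-1)+\sum_{k\ge1}\sum_{l=0}^kq_{kl}(y^kz^l-1)\Big\},
\end{split}
\end{equation}
where
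\[
q_{kl}=\frac{(-1)^{k-1}}k\binom kl(p+q)^{k-l}(-q)^l .
\]
The series converge absolutely because $r<1$ and $|p+q|+|q|\le3\theta<1$. Observe that $q_{11}=-q$.

\medskip\noindent\textbf{The matrices.}
Let $\perp$ denote rotation through a right angle. For $0<\varepsilon\le\rho/|u|\le1$, define by columns
\[
A=\big[\,\varepsilon u^\perp,\ u-\varepsilon u^\perp\big],\qquad
B=\big[\,v-\varepsilon v^\perp,\ \varepsilon v^\perp\big].
\]
Both are invertible. This is where the second dimension is needed. We have $W=Nw_0+Iw_1$, where
\[
w_0=(\varepsilon u^\perp,\,v-\varepsilon v^\perp),\qquad
w_1=(u-\varepsilon u^\perp,\,\varepsilon v^\perp).
\]
These points satisfy
\begin{equation}\label{eq:w}
w_0+w_1=w,\qquad|w_0|\le2\rho,\qquad|w_1|\le3|w|,\qquad\rho(w_0),\rho(w_1)\le\varepsilon|w| .
\end{equation}
Substituting $z=e_{w_0}$ and $y=e_{w_1}$ in \eqref{eq:pgf} shows that \eqref{eq:inter} holds. The term $k=l=1$ cancels $q\Delta_w$, and we are left with
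\begin{equation}\label{eq:left}
q\Delta_w+D_W=\sum_{k\ne0}\frac{r^{|k|}}{|k|}\Delta_{kw_0}
+\sum_{k\ge1}q_{k0}\Delta_{kw_1}
+\sum_{k\ge2}\sum_{l=1}^kq_{kl}\Delta_{kw_1+lw_0}.
\end{equation}

\medskip\noindent\textbf{The new atoms.}
In the first two sums of \eqref{eq:left}, the masses are at most $1$ in modulus, decay geometrically, and do not depend on $\varepsilon$. Split each of these atoms into $\lceil1/\theta\rceil$ atoms of equal mass. By \eqref{eq:w}, the total size of the pieces is $O(\sqrt\varepsilon)$ for fixed $(q,w)$. Choose $\varepsilon$ so that it is at most $\sigma/4$.

In the third sum, $|q_{kl}|\le(4\theta)^{k-1}|q|\le\theta$. The point $kw_1+lw_0=lw+(k-l)w_1$ has norm at most $3k|w|$. Its second component is $lv+(k-l)\varepsilon v^\perp$, which has norm at most $k\rho$. Hence
\[
\sigma(q_{kl},\,kw_1+lw_0)\le(3k)^mk^{1/2}(4\theta)^{(k-1)/2}\,\sigma .
\]
By \eqref{eq:theta}, these atoms have total size at most $\sigma/4$.

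Let $\mathcal C$ consist of the pieces from the first two sums and the atoms of the third. Omit those of size zero, which contribute nothing to \eqref{eq:left}. The family is infinite because $\rho(w_0)>0$. All its members are admissible, and (a) and (b) hold.

\medskip\noindent\textbf{Moments.}
Let $n\in\{1,m\}$. We have $\P(I=1)\le p$ and $\P(N=k)\le2g_k$. A geometric variable with mean $1/\eta$ has factorial moments $l!\,\eta^{-l}$, so $\E|N|^n\le c(\eta^{-1}+\eta^{-n})$. Since $\rho/\eta=p\le1$, \eqref{eq:w} gives
\[
\E|W|^n\le c\big(p\rho^{n-1}+p^n+p|w|^n\big)\le c\,p\,(1+|w|)^m=c\,\sigma .
\]
This proves (c).
\end{proof}

\section{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:pair}]
Take finitely many of the forms, $L_k=\sum_ja_{kj}Z_j$ for $1\le k\le n$. By Theorem~\ref{thm:main}, each $Z_j$ that occurs in two of them is Gaussian. Their joint characteristic function is therefore
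\[
\prod_k\varphi_{L_k}(s_k)\,
\exp\Big(-\sum_{k<l}s_ks_l\sum_{j:\,a_{kj}a_{lj}\ne0}a_{kj}a_{lj}\var(Z_j)\Big).
\]
Every inner sum vanishes, by part (iii) of the same theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
On the event $\max_k|\hat\phi_k-\phi_k^*|\le\varepsilon$,
\[
\frac1n\sum_{j=1}^n\big(1\wedge|\hat Z_j-Y_j|\big)
\le\frac pn+\frac1n\sum_{j=1}^n\Big(1\wedge\varepsilon\sum_{k=1}^p|X_{j-k}|\Big).
\]
Apply the ergodic theorem and then let $\varepsilon\downarrow0$. The left side tends to zero in probability. Together with $|e^{isx}-e^{isy}|\le2(1\wedge|s||x-y|)$ and the ergodic theorem for $\{Y_j\}$, this shows that the empirical kernel of the residuals converges in probability to $C_{Y_0,Y_h}(s,t)$ at each $(s,t)$. The kernels are bounded and $\mu$ is finite, so $\hat T_h(\hat Z;\mu)\to T_h(Y;\mu)$ in probability.

Enumerate $\Z$ as $0,1,-1,2,-2,\ldots$, and apply Theorem~\ref{thm:main} to $Y_0=\sum_kc_{-k}Z_k$ and $Y_h=\sum_kc_{h-k}Z_k$. No $Z_k$ is Gaussian, so $T_h(Y;\mu)=0$ exactly when $c_{-k}c_{h-k}=0$ for all $k$.
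\end{proof}

\end{document}
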